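\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\title{A heat flow proof of the $L^p$ Korn inequality\\ for incompatible tensor fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

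\begin{document}
\maketitle

\begin{abstract}
Let $1<p<\infty$ and let $\Omega\subset\R^3$ be a bounded Lipschitz domain. We give an elementary proof of the generalized Korn inequality of Lewintan and Neff, in the explicit form
\[
\norm{P}_{L^p(\Omega)}\le 7\max\Big\{p-1,\frac1{p-1}\Big\}
\Big(\norm{\sym P}_{L^p(\Omega)}+\diam(\Omega)\,\norm{\Curl P}_{L^p(\Omega)}\Big)
\]
for all $P\in W^{1,p}_0(\Curl;\Omega,\R^{3\times3})$. The proof differentiates the $L^p$-norm along the heat flow and compares the resulting integrands pointwise. It uses no singular integrals, Ne\v{c}as estimate, Helmholtz decomposition, martingale inequality or compactness argument.
\end{abstract}

\section{Introduction}

The purpose of this note is a short, self-contained proof of the main theorem of Lewintan and Neff \cite{LN}: if $\Omega\subset\R^3$ is a bounded Lipschitz domain and $1<p<\infty$, then
\begin{equation}\label{eq:korn}
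\norm{P}_{L^p(\Omega)}\le c(p,\Omega)\big(\norm{\sym P}_{L^p(\Omega)}+\norm{\Curl P}_{L^p(\Omega)}\big)
\qquad\forall\,P\in W^{1,p}_0(\Curl;\Omega,\R^{3\times3}).
\end{equation}
The subscript $0$ stands for the boundary condition $P\times\nu=0$, with $\nu$ the outer normal. The choice $P=\D u$ gives Korn's first inequality in $L^p$, and skew-symmetric $P$ give Poincar\'e's inequality.

The case $p=2$ is due to Neff, Pauly and Witsch \cite{NPW}. For general $p$, the earlier proofs known to us are reductions to a substantial theorem of harmonic analysis. The proof in \cite{LN} invokes the Lions lemma and the Ne\v{c}as estimate on Lipschitz domains, and then removes a lower order term by compactness. Gmeineder and Spector \cite{GS} instead perform a Helmholtz decomposition and estimate the two parts by Calder\'on--Zygmund theory and fractional integration; see also \cite{GLN}. Even for gradients, the usual treatment of $p\ne2$ quotes a singular integral estimate, as in the recent notes \cite{Conti}.

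Our argument needs only integration by parts, basic properties of convolutions, and the following three steps, all proved below.
\begin{enumerate}
\item As in \cite{LN}, Nye's formula bounds $\D\skw P$ pointwise by $\D\sym P$ and $\Curl P$.
\item After subtracting from $P$ a distant translate of itself, $\Curl P$ becomes a derivative of a compactly supported field. The pointwise bound is then an inequality between gradients, and it persists under the heat flow.
\item Such an inequality between gradients implies one between $L^p$-norms, because the heat extension $F_t$ of a field $F$ satisfies, after a regularization at the zeros of $F_t$,
\begin{equation}\label{eq:idea}
\int_{\R^3}\abs{F}^p\dd x\ \asymp_p\ \int_0^\infty\!\!\int_{\R^3}\abs{F_t}^{p-2}\abs{\D F_t}^2\dd x\dd t .
\end{equation}
\end{enumerate}

The closest earlier work in method is that of Cassese \cite{Cassese}, who treats the compatible case $P=\D u$. He forms martingales from heat extensions and applies Burkholder's differential subordination theorem, obtaining
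$\norm{\skw\D u}_{L^p}\le\sqrt3\max\{p-1,\frac1{p-1}\}\norm{\sym\D u}_{L^p}$.
Our third step, Lemma~\ref{lem:compare}, is a non-sharp analytic version of Burkholder's theorem \cite{Burkholder}, and its statement is not claimed as new. Here it is proved directly, without probability and without Burkholder's special function. The ideas in that proof are classical as well. Relations like \eqref{eq:idea} are standard in Littlewood--Paley theory \cite[Ch.~IV]{EStein}. The comparison for $p\le2$ is the one in P.~Stein's proof of the M.~Riesz theorem on conjugate functions \cite{PStein}. The small parameter used for $p>2$ is modelled on the proof of martingale moment inequalities by It\^o's formula, see \cite{GetoorSharpe} and \cite[Sect.~3.3]{KS}. Our contribution is to observe that these devices, together with the translation in the second step, suffice for \eqref{eq:korn}.

\section{Notation and preliminaries}

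Fields take values in finite-dimensional Euclidean spaces, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\abs{\cdot}$. For matrices this is the Frobenius norm. For pairs and derivatives,
$\abs{(X,Y)}^2=\abs{X}^2+\abs{Y}^2$ and $\abs{\D F}^2=\sum_k\abs{\partial_kF}^2$.
We write $\sym P=\frac12(P+P^T)$ and $\skw P=\frac12(P-P^T)$, so that $\abs{P}^2=\abs{\sym P}^2+\abs{\skw P}^2$. The operator $\Curl$ applies $\curl$ to each row, and $\norm{\cdot}_p$ is the norm of $L^p(\R^3)$. Throughout, $1<p<\infty$ and
\[
m:=\min\{1,p-1\},\qquad M:=\max\{1,p-1\},\qquad
\kappa:=\frac Mm=\max\Big\{p-1,\frac1{p-1}\Big\}.
\]

\subsection{A pointwise estimate}

\begin{observation}\label{obs:nye}
Every smooth field $P:\R^3\to\R^{3\times3}$ satisfies
\[
\abs{\D\skw P}^2\le6\,\big(\abs{\D\sym P}^2+\abs{\Curl P}^2\big).
\]
\end{observation}

\begin{proof}
Write $S=\sym P$ and
\[
A=\skw P=\begin{pmatrix}0&-a_3&a_2\\ a_3&0&-a_1\\ -a_2&a_1&0\end{pmatrix}.
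\]
Taking the curl of each row gives Nye's formula \cite{Nye},
$(\Curl A)_{ij}=\delta_{ij}\dv a-\partial_ia_j$. Hence
\[
\abs{\Curl A}^2=\abs{\D a}^2+(\dv a)^2\ge\tfrac12\abs{\D A}^2 .
\]
Also $\abs{\curl v}^2=\sum_{j<k}(\partial_jv_k-\partial_kv_j)^2\le2\abs{\D v}^2$ for each row $v$ of $S$. Therefore
\[
\abs{\D A}\le\sqrt2\,\abs{\Curl P-\Curl S}\le\sqrt2\,\abs{\Curl P}+2\,\abs{\D S},
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Function spaces and the heat flow}

As in \cite{LN}, the space $W^{1,p}_0(\Curl;\Omega,\R^{3\times3})$ consists of the fields $P\in L^p(\Omega,\R^{3\times3})$ with $\Curl P\in L^p(\Omega,\R^{3\times3})$ whose tangential trace vanishes in the weak sense, that is,
\begin{equation}\label{eq:trace}
\int_\Omega\langle\Curl P,Q\rangle\dd x=\int_\Omega\langle P,\Curl Q\rangle\dd x
\qquad\forall\,Q\in W^{1,p'}(\Omega,\R^{3\times3}),\quad \tfrac1p+\tfrac1{p'}=1 .
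\end{equation}

The heat extension of a field $F\in C_c^\infty(\R^3,\R^N)$ is
\[
F_0:=F,\qquad F_t:=\Gamma_t*F,\qquad \Gamma_t(x):=(4\pi t)^{-3/2}\eu^{-\abs{x}^2/4t}\quad(t>0).
\]
It solves $\partial_tF_t=\Delta F_t$. Together with its derivatives it decays exponentially in $x$, uniformly for bounded $t$. Moreover $\abs{F_t}\le\norm{F}_\infty$, and $\norm{F_t}_2\le\norm{\Gamma_t}_2\norm{F}_1\to0$ as $t\to\infty$. The map $F\mapsto F_t$ commutes with derivatives and with constant linear maps such as $\sym$ and $\skw$.

To state \eqref{eq:idea} precisely, let $\delta>0$, put $\Phi(z):=(\delta+\abs{z}^2)^{p/2}-\delta^{p/2}$, and define
\[
E_\delta(F):=\int_{\R^3}\Phi(F)\dd x,\qquad
I_\delta(F):=p\int_0^\infty\!\!\int_{\R^3}\big(\delta+\abs{F_t}^2\big)^{\frac p2-1}\abs{\D F_t}^2\dd x\dd t .
\]
Since $F$ is bounded and has compact support, $E_\delta(F)\to\norm{F}_p^p$ as $\delta\to0$.

\begin{lemma}\label{lem:heat}
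For all $F\in C_c^\infty(\R^3,\R^N)$ and $\delta>0$,
\[
m\,I_\delta(F)\le E_\delta(F)\le M\,I_\delta(F).
\]
\end{lemma}

\begin{proof}
The function $\Phi$ is smooth, with $\nabla\Phi(z)=p\,(\delta+\abs{z}^2)^{\frac p2-1}z$. The heat equation and one integration by parts give
\begin{align*}
-\frac{\mathrm d}{\mathrm dt}\int_{\R^3}\Phi(F_t)\dd x
&=-\int_{\R^3}\langle\nabla\Phi(F_t),\Delta F_t\rangle\dd x\\
&=p\int_{\R^3}\big(\delta+\abs{F_t}^2\big)^{\frac p2-1}
\bigg[\abs{\D F_t}^2+(p-2)\sum_{k=1}^3\frac{\langle F_t,\partial_kF_t\rangle^2}{\delta+\abs{F_t}^2}\bigg]\dd x .
\end{align*}
The sum lies between $0$ and $\abs{\D F_t}^2$, so the square bracket lies between $m\abs{\D F_t}^2$ and $M\abs{\D F_t}^2$. Now integrate over $0<t<\infty$. There is no contribution from $t=\infty$, because $0\le\Phi(z)\le C\abs{z}^2$ for $\abs{z}\le\norm{F}_\infty$, and $\norm{F_t}_2\to0$.
\end{proof}

\section{Main results}

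We first pass from a pointwise bound on gradients to a bound on $L^p$-norms.

\begin{lemma}\label{lem:compare}
Let $X,Y$ be smooth, compactly supported fields on $\R^3$, let $Z:=(X,Y)$, and let $K\ge3$. If
\begin{equation}\label{eq:sub}
\abs{\D Z_t}^2\le K\,\abs{\D X_t}^2\qquad\text{on $\R^3$ for every $t>0$,}
\end{equation}
then $\norm{Z}_p\le K\kappa\,\norm{X}_p$.
\end{lemma}

\begin{proof}
\emph{The case $p\le2$.} Since $\abs{Z_t}\ge\abs{X_t}$ and $\frac p2-1\le0$, assumption \eqref{eq:sub} gives $I_\delta(Z)\le K I_\delta(X)$. By Lemma~\ref{lem:heat}, $E_\delta(Z)\le K\kappa\,E_\delta(X)$. Letting $\delta\to0$ we obtain $\norm{Z}_p^p\le K\kappa\,\norm{X}_p^p$, which suffices because $K\kappa\ge1$.

\emph{The case $p>2$.} We compare $Z$ with $W:=(X,\eps Y)$, where $0<\eps\le1$. We have
\[
\delta+\abs{Z_t}^2\le\eps^{-2}\big(\delta+\abs{W_t}^2\big)
\qquad\text{and}\qquad
\abs{\D Z_t}^2\le K\,\abs{\D W_t}^2 ,
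\]
so $I_\delta(Z)\le K\eps^{2-p}I_\delta(W)$. As before, Lemma~\ref{lem:heat} and $\delta\to0$ yield
\[
\norm{Z}_p^p\le K\kappa\,\eps^{2-p}\,\norm{W}_p^p=K\kappa\,\eps^2\,\norm{(\eps^{-1}X,Y)}_p^p .
\]
The factor $\eps^2$ allows us to absorb $Y$. Choose $\eps$ with $K\kappa\,\eps^2=1/\eu$. By the triangle inequality in $L^{p/2}$,
\[
\eu^{2/p}\,\norm{Z}_p^2\le\big\lVert\,\eps^{-2}\abs{X}^2+\abs{Y}^2\big\rVert_{p/2}
\le\eu K\kappa\,\norm{X}_p^2+\norm{Z}_p^2 .
\]
Since $\eu^{2/p}-1\ge\frac2p\ge\frac1{p-1}=\frac1\kappa$, it follows that
$\norm{Z}_p^2\le\eu K\kappa^2\norm{X}_p^2\le K^2\kappa^2\norm{X}_p^2$.
\end{proof}

This leads directly to the generalized Korn inequality.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and let $\Omega\subset\R^3$ be a bounded Lipschitz domain. Then every $P\in W^{1,p}_0(\Curl;\Omega,\R^{3\times3})$ satisfies
\begin{equation}\label{eq:main}
\norm{P}_{L^p(\Omega)}\le7\kappa\,\big(\norm{\sym P}_{L^p(\Omega)}+\diam(\Omega)\,\norm{\Curl P}_{L^p(\Omega)}\big).
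\end{equation}
In particular, \eqref{eq:korn} holds with $c(p,\Omega)=7\kappa\max\{1,\diam\Omega\}$.
\end{theorem}

\begin{proof}
Fix $\ell>\diam\Omega$ and extend $P$ by zero. Taking $Q\in C_c^\infty(\R^3,\R^{3\times3})$ in \eqref{eq:trace} shows that the distributional $\Curl$ of the extension is the zero extension of $\Curl P$. Mollification commutes with $\sym$ and $\Curl$ and converges in $L^p$. It is therefore enough to prove
\begin{equation}\label{eq:smooth}
\norm{P}_p\le7\kappa\,\big(\norm{\sym P}_p+\ell\,\norm{\Curl P}_p\big)
\end{equation}
for all $P\in C_c^\infty(\R^3,\R^{3\times3})$ whose support has diameter less than $\ell$, and then to let $\ell\downarrow\diam\Omega$.

For such $P$, and with $e_1=(1,0,0)$, define the smooth, compactly supported fields
\[
R(x):=P(x)-P(x-\ell e_1),\qquad H(x):=\int_0^\ell(\Curl P)(x-se_1)\dd s .
\]
The two terms of $R$ have disjoint supports. Together with Minkowski's inequality for $H$, this gives
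\begin{equation}\label{eq:norms}
\norm{R}_p=2^{1/p}\norm{P}_p,\qquad
\norm{\sym R}_p=2^{1/p}\norm{\sym P}_p,\qquad
\norm{H}_p\le\ell\,\norm{\Curl P}_p .
\end{equation}
By the fundamental theorem of calculus $\Curl R=\partial_1H$, and hence $\Curl R_t=\partial_1H_t$ for all $t>0$. Put $X:=(\sym R,H)$ and $Y:=\skw R$. Observation~\ref{obs:nye}, applied to $R_t$, shows that
\[
\abs{\D Y_t}^2\le6\,\big(\abs{\D\sym R_t}^2+\abs{\partial_1H_t}^2\big)\le6\,\abs{\D X_t}^2 .
\]
Thus $Z=(X,Y)$ satisfies \eqref{eq:sub} with $K=7$, and Lemma~\ref{lem:compare} gives
\[
\norm{R}_p\le\norm{Z}_p\le7\kappa\,\norm{X}_p\le7\kappa\,\big(\norm{\sym R}_p+\norm{H}_p\big).
\]
Inserting \eqref{eq:norms} and dividing by $2^{1/p}$ proves \eqref{eq:smooth}.
\end{proof}

\begin{remark}
The regularity of $\partial\Omega$ serves only to interpret \eqref{eq:trace} as $P\times\nu=0$. With \eqref{eq:trace} as the definition of the boundary condition, the theorem and its proof are valid for every bounded open set.
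\end{remark}

\begin{remark}
The coefficient of $\norm{\sym P}_{L^p(\Omega)}$ in \eqref{eq:main} is optimal up to the factor $7$. Indeed, by \cite[Theorem~1.2]{Cassese}, any constant $C$ such that $\norm{\skw\D u}_p\le C\norm{\sym\D u}_p$ for all $u\in C_c^\infty(\Omega,\R^3)$ satisfies $C\ge\kappa$.
\end{remark}

\begin{remark}
The dimension matters only in Observation~\ref{obs:nye}. In $\R^n$, $n\ge2$, set $(\Curl P)_{ijk}:=\partial_jP_{ik}-\partial_kP_{ij}$. For skew-symmetric $A$, expanding the right-hand side shows that
\[
2\,\partial_kA_{ij}=(\Curl A)_{kij}+(\Curl A)_{jik}-(\Curl A)_{ijk}.
\]
Hence $\abs{\D\skw P}\le\frac32\abs{\Curl P}+3\abs{\D\sym P}$, and the observation holds with $12$ in place of $6$. The same proof then gives \eqref{eq:smooth} with the constant $13\kappa$ in every dimension.
\end{remark}

\subsection{Open problems}

Besides \eqref{eq:korn}, the paper \cite{LN} contains an estimate without boundary conditions, modulo constant skew-symmetric matrices, and a remark on traces that vanish on only part of $\partial\Omega$. These variants are neither used nor reproved here. Our argument begins by extending $P$ by zero, and for that the condition $P\times\nu=0$ is needed on the whole boundary. It would be interesting to find a form of Lemma~\ref{lem:compare} on Lipschitz domains that yields these variants equally directly.

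\end{document}
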